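\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\title{Global strong solutions and energy relaxation for the two-dimensional
Navier--Stokes--Poisson system with a general background density}
\author{Claude}
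\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The repulsive Navier--Stokes--Poisson system is studied on the two-dimensional
torus and in the plane. The background density is any Lipschitz function lying
between two positive constants, with no prescribed behavior at infinity. Unique
global strong solutions with a time-independent density bound are constructed for
large data with vacuum, provided the primitive of the bulk viscosity grows at least
like $\rho/\log\log\rho$. All these solutions converge to the stationary state,
exponentially fast on the torus. In the plane, the relative energy tends to zero if
the background has a limit at infinity. For constant and short-range backgrounds,
its algebraic decay is characterized by the low frequencies of the data. Some
condition at infinity is needed: for a smooth background with a corner, there are
arbitrarily small smooth solutions whose relative energy does not tend to zero.
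\end{abstract}

\section{Introduction and main results}

This paper concerns large solutions of the two-dimensional repulsive
Navier--Stokes--Poisson (NSP) system when the background charge, or doping profile,
is not constant. On $\Omega=\TT=\R^2/\mathbb Z^2$ or $\Omega=\R^2$ the system reads
\begin{equation}\label{model}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\
\rho\dot u+\nabla P=\mu\Delta u+\nabla((\mu+\lambda(\rho))\diver u)+\rho E,\\
E=\nabla\Phi,\qquad \Delta\Phi=\rho-b,
\end{cases}
\end{equation}
with $(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0)$. Here $\mu>0$, $P=\rho^\gamma$ with
$\gamma>1$, and $b=b(x)$ is the background. We use the notation
\[
D_t=\partial_t+u\cdot\nabla,\quad \dot u=D_tu,\quad d=\diver u,\quad
\omega=\curl u=\partial_2u_1-\partial_1u_2,\quad\nabla^\perp=(\partial_2,-\partial_1).
\]
The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, and $\Q=\nabla\Delta^{-1}\diver$.

Without the electric force, Vaigant and Kazhikhov~\cite{VK} solved the large-data
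problem for $\lambda=\rho^\beta$, $\beta>3$. The range was enlarged to $\beta>4/3$ by
Huang and Li~\cite{HL} and to $\beta>1$ by Fan, Jiang, Li, and Lv~\cite{FJLL}. The
case $\beta=1$ was then reached by Fan, Huang, and Lei~\cite{FHL} and by Li, Liang,
and Ye~\cite{LLY}.

For \eqref{model} with $b\equiv1$, Han and Peng~\cite{HP} proved global strong
solvability on $\TT$ and $\R^2$ when the viscosity primitive grows at least like
$r(\log r)^\kappa$, $\kappa>1/2$. They obtained exponential relaxation on $\TT$. On
$\R^2$ they showed that $u$ and $E$ tend to zero in $L^r$ for $r>2$. Their Remark~1.6
leaves open the endpoint $\kappa=1/2$, nonconstant backgrounds, relaxation in
$L^2(\R^2)$, and decay rates. We address all four questions.

\subsection{Bulk viscosity and background}

Put $h=2\mu+\lambda$ and $\theta(r)=\int_1^rh(z)z^{-1}\,\mathrm dz$. We assume
\begin{equation}\label{visc}
0\le\lambda\in C^1([0,\infty)),\qquad r|\lambda'(r)|\le C_\lambda h(r),\qquad
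\theta(r)\ge\frac{c_\lambda r}{\log\log r}\quad(r\ge r_\lambda).
\end{equation}
This covers the class of \cite{HP}, every $\lambda=r^\beta$ with $\beta\ge1$, and
$\lambda=r/\log\log(20+r)$. The second condition makes $h$ comparable to $h(r)$ on
$[r/2,r]$, and with $\ell=\max\{1,C_\lambda\}$ it gives
\begin{equation}\label{coef}
h(r)+\theta(r)_+\le C(1+r^\ell),\qquad h(r)\le C(1+\theta(r)_+).
\end{equation}
The only standing assumption on the background is
\begin{equation}\label{back}
b\in W^{1,\infty}(\Omega),\qquad 0<b_-\le b\le b_+.
\end{equation}
Let $H(r)=r^\gamma/(\gamma-1)$. By Lemma~\ref{steady} there is a unique stationary
state $(\rho_*,0,E_*)$ with
\begin{equation}\label{stat}
E_*=\nabla H'(\rho_*),\qquad\diver E_*=\rho_*-b,\qquad b_-\le\rho_*\le b_+.
\end{equation}
We write $\delta=\rho-\rho_*$ and $e=E-E_*=\nabla\Delta^{-1}\delta$. The relative energy is
\[
\cH=\int\Big(\tfrac12\rho|u|^2+H(\rho)-H(\rho_*)-H'(\rho_*)\delta+\tfrac12|e|^2\Big).
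\]
For a fixed $q>2$ the data satisfy
\begin{equation}\label{data}
\rho_0\ge0,\qquad\rho_0-\rho_*\in H^1\cap W^{1,q}\cap\dot H^{-1},\qquad u_0\in H^1.
\end{equation}
On $\TT$ the $\dot H^{-1}$ condition means $\int\rho_0=\int b$. A \emph{global strong
solution} is one which satisfies, for all $T<\infty$ and $1<s<q/(q-1)$,
\begin{equation}\label{class}
\begin{aligned}
&\delta\in C([0,T];H^1\cap W^{1,q}),\quad\rho_t\in L^\infty(0,T;L^2),\quad
\rho u,\sqrt\rho\,u\in C([0,T];L^2),\\
&u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^s(0,T;W^{2,q}),\quad
\sqrt\rho\,u_t\in L^2(0,T;L^2),\\
&\sqrt t\,u\in L^2(0,T;W^{2,q}),\quad\sqrt t\,u_t\in L^2(0,T;H^1),\\
&e\in C([0,T];H^2\cap W^{2,q}),\quad e_t\in L^\infty(0,T;H^1).
\end{aligned}
\end{equation}
Unless stated otherwise, constants depend only on $\mu,\gamma,b$, the constants in
\eqref{visc}, and upper bounds for $\max_{[0,2]}\lambda$, $\cH(0)$,
$\|\rho_0\|_\infty$, and $\|u_0\|_{H^1}$. The directions along which the background
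is constant form the space
$\mathcal V=\{\zeta\in\R^2:\zeta\cdot\nabla b\equiv0\}$.

\subsection{The periodic problem}

\begin{theorem}[Periodic solutions]\label{T1}
Let $\Omega=\TT$ and assume \eqref{visc}, \eqref{back}, and \eqref{data}. Then
\eqref{model} has a unique global strong solution, and
\begin{equation}\label{unif}
\sup_{t\ge0}\big(\|\rho(t)\|_\infty+\|u(t)\|_{H^1}\big)\le C.
\end{equation}
Let $u_\infty$ be the orthogonal projection of $\int\rho_0u_0\big/\int\rho_0$ onto
$\mathcal V$. For $2\le r<\infty$ and $t\ge1$,
\begin{equation}\label{expo}
\|\rho-\rho_*\|_r+\|u-u_\infty\|_{W^{1,r}}+\|E-E_*\|_{W^{1,r}}\le C_r\exp(-c_rt).
\end{equation}
\end{theorem}

\subsection{The Cauchy problem}

\begin{theorem}[Solutions in the plane]\label{T2}
Let $\Omega=\R^2$ and assume \eqref{visc}, \eqref{back}, and \eqref{data}. Then
\eqref{model} has a unique global strong solution. It satisfies \eqref{unif} and
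the following assertions.
\begin{enumerate}
\item[(i)] For $s\ge0$ one has
$\int_s^\infty(\|\delta\|_2^2+\|\nabla u\|_2^2)\dt\le C\cH(s)$. As $t\to\infty$,
\[
\|\delta\|_r+\|\nabla u\|_r+\|\nabla e\|_r\to0\quad(2\le r<\infty),\qquad
\|u\|_r+\|e\|_r\to0\quad(2<r\le\infty).
\]
\item[(ii)] If $b(x)$ has a limit as $|x|\to\infty$, then $\cH(t)\to0$ and
$\|u(t)\|_{H^1}+\|e(t)\|_{H^1}\to0$.
\item[(iii)] If $b$ is $\mathbb Z^2$-periodic and $\mathcal V=\{0\}$, then \eqref{expo}
holds on $\R^2$ with $u_\infty=0$.
\end{enumerate}
\end{theorem}

For $t\ge1$ the energy $\cH$ is comparable to $\|\delta\|_2^2+\|u\|_2^2+\|e\|_2^2$.
Its decay rate is determined by
\[
I_0(\varrho)=\Big(\int_{|\xi|\le\varrho}
\big(|\widehat{\rho_0u_0}|^2+|\widehat{e_0}|^2\big)\,\mathrm d\xi\Big)^{1/2}.
\]

\begin{theorem}[Sharp decay rates]\label{T3}
In Theorem~\ref{T2}, suppose either that $b\equiv1$ and $0<\alpha\le2$, or that
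$|b(x)-1|\le C(1+|x|)^{-2-\sigma}$ for some $\sigma>0$ and $0<\alpha<1$. Then
\[
\cH(t)=O(t^{-\alpha})\ \text{ as }t\to\infty\quad\Longleftrightarrow\quad
I_0(\varrho)=O(\varrho^\alpha)\ \text{ as }\varrho\to0.
\]
If moreover $\alpha<2$ and $I_0(\varrho)\asymp\varrho^\alpha$, then
$\cH(t)\asymp t^{-\alpha}$.
\end{theorem}

For instance, if $\rho_0u_0,e_0\in L^r$ with $1<r<2$, the Hausdorff--Young inequality
gives $\|u\|_2+\|e\|_2=O(t^{1/2-1/r})$. For $b\equiv1$ the case $r=1$ is included.
The next result shows that the hypothesis in Theorem~\ref{T2}(ii) cannot be dropped.

\begin{theorem}[Failure of energy relaxation]\label{T4}
There is a smooth background $1\le b\le2$ on $\R^2$, with all derivatives bounded,
having the following property. For every $k\ge1$ and $\eps>0$ there is
$u_0\in C_c^\infty$ with $\|u_0\|_{H^k}\le\eps$ such that the solution with
$\rho_0=\rho_*$ satisfies $\lim_{t\to\infty}\cH(t)>0$.
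\end{theorem}

\begin{remark}[The viscosity condition]
The linear law was treated for the uncoupled equations on $\TT$ in \cite{FHL}, with a
time-dependent density bound, and on $\R^2$ with far-field vacuum in \cite{LLY}. Lei
and Song~\cite{LS} allow growth like $r/\log\log r$ for certain heat-conducting flows
with far-field vacuum. Our density bound adapts the level-crossing scheme of
\cite{LLY} to \eqref{model}. If $b\equiv1$ and $\lambda\in C^2((0,\infty))$, one can
make $\lambda$ superlinear above the bound \eqref{unif} without changing the
solution. Hence all conclusions of \cite[Theorems~1.1 and~1.2]{HP} hold under the
growth condition in \eqref{visc}.
\end{remark}

\begin{remark}[Earlier NSP results]
In three dimensions, decay of small perturbations was studied by Li, Matsumura, and
Zhang~\cite{LMZ} for constant background and by Tan, Wang, and Wang~\cite{TWW} for
nonconstant background. For large two-dimensional data with Navier-slip conditions, Du
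and Zhao~\cite{DZ} proved global solvability with a nonconstant background and
$\beta>4/3$, and Wang and Zhang~\cite{WZ} treat general bulk viscosity and large-time
behavior. Theorem~\ref{T3} is an analogue of the incompressible theory of
Schonbek~\cite{Sch}, Wiegner~\cite{Wie}, and Brandolese~\cite{Bra}.
\end{remark}

\begin{remark}[What is not proved]
Power laws with $\beta<1$ are not covered. For nonconstant $b$ the rates
$\alpha\ge1$ are not determined. We also have no necessary and sufficient condition
on $b$ for energy relaxation.
\end{remark}

\subsection{Outline of the proof}

A nonconstant background creates terms such as $u\cdot\nabla\rho_*$ which the viscous
dissipation does not control. In Section~\ref{S2} we bound the density without
integrating these terms over all time. They are absorbed by the pressure along a
particle path, once the density moments are known to be small powers of the density
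maximum. Section~\ref{S3} constructs the solutions.

Section~\ref{S4} first shows that $\delta$ and $\delta_t$ are dissipated. The bound
for $\delta_t$, which controls $u\cdot\nabla\rho_*$, rests on the fact that plasma
oscillations have bounded time frequency. Energy relaxation is then proved by pairing
the solution with its own time translates. For the rates, we eliminate the net force
exerted by the background by comparing different frequencies on one ray. The appendix
proves Theorem~\ref{T4} with a wave packet that leaves a corner at exponential speed.

\section{A priori estimates}\label{S2}
\subsection{Stationary state and relative energy}

\begin{lemma}[Stationary state]\label{steady}
Problem \eqref{stat} has a unique solution. It belongs to $W^{2,\infty}$, its third
derivatives are bounded in $L^4$ on unit discs, and it is invariant under exactly the
same translations as $b$. On $\R^2$, for each constant $b_0\in[b_-,b_+]$,
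\begin{equation}\label{local}
|\rho_*(x)-b_0|+|\nabla\rho_*(x)|\le C\sup_{x'}\exp(-c|x-x'|)\,|b(x')-b_0|.
\end{equation}
\end{lemma}
\begin{proof}
Let $g=(H')^{-1}$, and choose $0<a_0\le g'\le a$ on $[H'(b_-),H'(b_+)]$. The map
\[
w\mapsto(a-\Delta)^{-1}(aw-g(w)+b)
\]
preserves the set of functions with values in this interval, and it is a contraction
in $L^\infty$. Its fixed point is $w=H'(\rho_*)$. Interior elliptic estimates give the
regularity. The invariance follows from uniqueness in one direction and from
$b=\rho_*-\Delta w$ in the other. With $w_0=H'(b_0)$,
\[
|w-w_0|\le(a-\Delta)^{-1}\big((a-a_0)|w-w_0|+|b-b_0|\big).
\]
Iteration gives $|w-w_0|\le(a_0-\Delta)^{-1}|b-b_0|$. Together with the interior
gradient estimate, this proves \eqref{local}.
\end{proof}

Set $P_*=\rho_*^\gamma$, $p=P-P_*$, $G=hd-p$, and $F=(G,\omega)$. Since
$\nabla P_*=\rho_*E_*$, the system becomes
\begin{equation}\label{rel}
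\begin{gathered}
\delta_t+\diver(\delta u)=-\diver(\rho_*u),\qquad e_t=-\Q(\rho u),\\
\rho\dot u=\nabla G+\mu\nabla^\perp\omega+f,\qquad f=\rho e+\delta E_*.
\end{gathered}
\end{equation}
For the rest of this section $\lambda$ is smooth, and we consider a solution on
$[0,S]$ with
\begin{equation}\label{pos}
\inf\rho>0,\quad\delta\in CH^2,\quad e\in CL^2,\quad u\in CH^2\cap L^2H^3,\quad
u_t\in L^\infty L^2\cap L^2H^1.
\end{equation}
No constant depends on $S$ or on $\inf\rho$. Define
\[
A^2=\int(hd^2+\mu\omega^2),\quad A_1^2=\int\Big(\frac{G^2}h+\mu\omega^2\Big),\quad
y=\int\rho|\dot u|^2,\quad z=\|\nabla\dot u\|_2,
\]
and put $R_t=\max\{20,\sup_{[0,t]}\|\rho\|_\infty\}$, $R=R_S$, and $N=\log R$.

The internal part of $\cH$ has derivative $\int u\cdot(\nabla P-\rho E_*)$, and the
electric part has derivative $-\int\rho u\cdot e$. Testing momentum by $u$ therefore
gives $\cH'+A^2=0$. With $\rho_\sharp=2b_++2$ and $\Omega_\sharp=\{\rho>\rho_\sharp\}$,
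it follows that
\begin{equation}\label{energy}
\sup_t\Big(\int(\rho|u|^2+|e|^2)+\int_{\Omega_\sharp}\rho^\gamma
+\int_{\Omega\setminus\Omega_\sharp}\delta^2\Big)+\int_0^SA^2\dt\le C.
\end{equation}
For $v\in H^1$ we then have
\begin{equation}\label{poin}
\|v\|_2\le C(\|\sqrt\rho\,v\|_2+\|\nabla v\|_2),\qquad
\|v\|_2\le C(\|v\|_{L^2(\Omega\setminus\Omega_\sharp)}+\|\nabla v\|_2).
\end{equation}
On $\TT$ this follows from the Poincar\'e--Sobolev inequality, because the mass is
fixed, $\rho$ is bounded in $L^\gamma$, and $|\Omega_\sharp|\le1/2$. On $\R^2$ the sets
$\{\rho<b_-/2\}$ and $\Omega_\sharp$ have bounded measure, and on them one uses
$\|v\|_4^2\le C\|v\|_2\|\nabla v\|_2$.

We shall use three standard inequalities. Let $\cB=(1-\Delta)^{-1}$. For $2\le r<\infty$,
\begin{gather}
\|v\|_r\le C\sqrt r\,\|v\|_2^{2/r}\|v\|_{H^1}^{1-2/r},\label{GN}\\
\|[u_i,\partial_i\partial_j\cB]v\|_r\le C_r\|\nabla u\|_2\|v\|_r,\qquad
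\Big|\int v\det\nabla u\Big|\le C\|\nabla v\|_2\|\nabla u\|_2^2.\label{CRW}
\end{gather}
On $\R^2$ the $H^1$ norm in \eqref{GN} may be replaced by $\|\nabla v\|_2$. The two
bounds in \eqref{CRW} come from \cite{CRW} and \cite{CLMS}.

\subsection{Density moments}

The next proof uses the Vaigant--Kazhikhov functional, with the screened potential
and the covariance inequality of \cite{HP}. As in \cite{LLY}, a loss $R^\eps$ is allowed.

\begin{lemma}[Moments with a small loss]\label{mom}
For $2\le r<\infty$ and $\eps>0$ one has $\sup_{[0,S]}\|\delta\|_r\le C_{r,\eps}R^\eps$.
\end{lemma}
\begin{proof}
Fix an integer $k\ge4$ and put $m=k+1$. Constants may depend on $k$, and we may assume
that $R$ exceeds any such constant. Let $\bar u=\int\rho u\big/\int\rho$ on $\TT$ and
$\bar u=0$ on $\R^2$. On $\TT$ we have $\int\rho E=\int bE$, so $|\bar u'|\le C$.
Put $v=u-\bar u$ and $\psi=\cB\diver(\rho v)$. Apply $\cB\diver$ to the momentum
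equation and use $D_t\theta(\rho)=-G-p$. This gives
\begin{equation}\label{transp}
D_t(\theta(\rho)-\psi)+P=V-\mathfrak C,
\end{equation}
where
\[
V=P_*+\cB p-\cB(hd)-\cB\diver(f-\rho\bar u'),\qquad
\mathfrak C=[u_i,\partial_i\partial_j\cB](\rho v_j).
\]
With $n=2(\gamma+\ell+4)$, which does not depend on $k$, define
\begin{gather*}
\vartheta=(\theta(\rho)-\theta(\rho_\sharp))_+,\qquad
\varphi=(\theta(\rho)-\theta(\rho_\sharp)-\psi)_+,\\
Y=R^n+\int\rho\vartheta^k,\qquad M=R^n+\int\rho\varphi^k.
\end{gather*}

\emph{Comparison.} By \eqref{visc}, $\rho\le C(1+\vartheta)\log N$. Hence
\[
X:=\|\rho\|_{L^m(\Omega_\sharp)}\le CY^{1/m}\log N.
\]
Outside $\Omega_\sharp$, $\rho v$ is bounded in $L^2$. On $\Omega_\sharp$, its
$L^{2m/(m+1)}$ norm is at most $CX^{1/2}$. Sobolev's inequality gives
$\|\psi\|_r\le C(1+X^{1/2})$ for $2\le r\le2m$. For these $r$ and $j\le k$,
\begin{equation}\label{psi}
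\|\psi\|_r^j\le CRY^{1/2},\qquad R^{\gamma+2}Y^{1/2}\le R^{-\ell-2}Y,\qquad R^2\le Y^{1/4}.
\end{equation}
Put $W=\int\rho\vartheta^{k-1}$ and $W_1=\int\rho^{\gamma+1}\vartheta^{k-1}$. Since
$|\varphi-\vartheta|\le|\psi|$, \eqref{psi} and H\"older's inequality give $M\asymp Y$ and
\begin{equation}\label{cmp}
\begin{gathered}
\int\rho^{\gamma+1}\varphi^{k-1}\ge cW_1-CR^{-\ell-2}Y,\qquad
\int\rho\varphi^{k-1}\le C(W+R^2Y^{1/2})\le CY^{1-1/k},\\
\|\rho\varphi^{k-1}\|_{m/k}\le C(Y^{1-1/k}X^{1/k}+R^2Y^{1/2})\le CY^{1-1/m}\log N.
\end{gathered}
\end{equation}

\emph{The term $V$.} Let $Z=\int_{\Omega_\sharp}\rho^{\gamma+1}$, so that $Z\le CR$.
The kernel of $\cB$ lies in every finite $L^r$, and its gradient lies in $L^r$ for
$r<2$. Also $\|e\|_\infty\le C(1+\|\delta\|_{\gamma+1})$. By Cauchy--Schwarz and
\eqref{coef}, $\|\cB(hd)\|_\infty^2\le CA^2Y^{1/k}$. Thus, for each $\eta>0$,
\[
\|V\|_\infty\le C\big(1+Z^{\frac\gamma{\gamma+1}}+Z^{\frac2{\gamma+1}}+A^2Y^{1/k}\big)
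\le\eta Z+C_\eta+CA^2Y^{1/k}.
\]
Both $\rho^\gamma$ and $\vartheta^{k-1}$ increase with $\rho$. Chebyshev's covariance
inequality for the finite measure $\rho\,\mathrm dx$ on $\Omega_\sharp$ gives
$ZW\le CW_1$. Splitting at a large fixed density gives $C_\eta W\le\eta W_1+C_\eta'$.
Consequently,
\[
\|V\|_\infty\int\rho\varphi^{k-1}\le C\eta W_1+C_\eta R^{-\ell-2}Y+CA^2Y.
\]

\emph{The commutator.} Put $\tilde A=A+R^{-\ell}$. On $\TT$ we have $\int\rho v=0$ and
hence $\|v\|_{H^1}\le CA$. On $\R^2$ we have $\|v\|_2\le C(1+A)$. In both cases
\eqref{GN} gives $\|v\|_r\le C\sqrt r\,R^{2\ell/r}\tilde A$. Therefore
\[
\|\rho v\|_m\le C\|v\|_m+R^{1/N}X^{1-1/N}\|v\|_{mN}\le CY^{1/m}\tilde A\sqrt N\log N.
\]
By \eqref{CRW} and \eqref{cmp},
$\int\rho\varphi^{k-1}|\mathfrak C|\le C\sqrt N(\log N)^2\tilde A^2Y$.

\emph{Conclusion.} Test \eqref{transp} by $k\rho\varphi^{k-1}$ and fix $\eta$ small.
Since $\vartheta\le CR^\ell$, we have $W_1\ge cR^{-\ell}(Y-R^n)$. For large $R$ this
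absorbs the terms $R^{-\ell-2}Y$ and $\sqrt N(\log N)^2R^{-2\ell}Y$, leaving
\[
M'+cR^{-\ell}M\le C\sqrt N(\log N)^2A^2M+CR^n.
\]
As $M(0)\le CR^n$, Gronwall's lemma and \eqref{energy} yield
\[
M\le CR^{n+\ell}\exp\big(C\sqrt N(\log N)^2\big)\le CR^{n+\ell+1}.
\]
Thus $X\le CR^{(n+\ell+2)/m}$. Take $k$ large and use \eqref{energy}.
\end{proof}

\subsection{Flux and acceleration estimates}

Let $\Pi=\sup_{[0,S]}(1+\|p\|_2^4+\|p\|_4^4)$. Lemma~\ref{mom} gives
$\Pi\le C_\eps R^\eps$. Since $|\delta|\le C|p|$, we also have
$\|f\|_2^2+\|\sqrt\rho\,e\|_2^2\le C\Pi$. For a large fixed $C_0$ define
\[
B=C_0\Pi+A_1^2-2\int\delta E_*\cdot u.
\]
By \eqref{poin} and \eqref{rel},
\begin{equation}\label{Bcmp}
1\le B\asymp\Pi+A^2\asymp\Pi+A_1^2,\qquad\|u\|_{H^1}^2\le CB,\qquad
\|F\|_{H^1}^2\le C(R_ty+B).
\end{equation}

\begin{lemma}[Differential inequalities]
There is a fixed $n_1\ge2$ such that
\begin{equation}\label{diff}
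B'+y\le CR_t(\log R_t)B^2,\qquad y'+cz^2\le CR^{n_1}B(1+y).
\end{equation}
\end{lemma}
\begin{proof}
Direct differentiation gives
\begin{equation}\label{DF}
\begin{aligned}
D_tG&=h\diver\dot u+2h\det\nabla u-(h+\rho h')d^2+\gamma Pd+u\cdot\nabla P_*,\\
D_t\omega&=\curl\dot u-\omega d.
\end{aligned}
\end{equation}
Test momentum by $2\dot u$ and use $\rho|h'|\le Ch$ and $d=(G+p)/h$. We obtain
\[
(A_1^2)'+2y\le2\int f\cdot\dot u+4\int G\det\nabla u
+C\int|d|\Big(\frac{G^2}h+\omega^2+p^2\Big)+CA_1\|u\|_{H^1}.
\]
The force $\delta E_*$ does not vanish in vacuum, so we integrate it by parts in time:
\[
\int\delta E_*\cdot\dot u=\ddt\int\delta E_*\cdot u
-\int\delta(u\cdot\nabla E_*)\cdot u+\int\diver(\rho_*u)E_*\cdot u.
\]
The last two integrals are $O(B^2)$, and $2\int\rho e\cdot\dot u\le y/2+CB$. Take
$\eta=1/\log R_t$. H\"older's inequality, \eqref{GN}, and
$\|G\|_2\le CR_t^{\ell/2}A_1$ give
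\[
\|G^2/h\|_2\le CA_1^{1-\eta}\|G\|_{2(1+\eta)/\eta}^{1+\eta}
\le C\sqrt{\log R_t}\,A_1\|G\|_{H^1}.
\]
With \eqref{CRW}, the remaining terms are at most
$CB\sqrt{\log R_t}\,\|F\|_{H^1}+CB$. The first inequality now follows from
\eqref{Bcmp} and Young's inequality.

For the second, let $J$ be the constant matrix with $\diver(\omega J)=\nabla^\perp\omega$.
Apply $D_t+d$ to the momentum equation and use \eqref{DF}:
\[
\rho D_t\dot u=\diver\big(h(\diver\dot u)I+\mu(\curl\dot u)J+\mathsf Q\big)+f_1.
\]
Here
\[
|\mathsf Q|\le C\big(h|\nabla u|^2+(1+P)|\nabla u|+|u|\big),\qquad
f_1=\rho D_te+\delta\,u\cdot\nabla E_*-\diver(\rho_*u)E_*,
\]
and $\|f_1\|_2\le CR^2\sqrt B$. The div--curl estimate and \eqref{GN} give
\[
\|\nabla u\|_4^4\le C(\|F\|_4^4+\Pi)\le CR^{\ell+1}B(y+B).
\]
The identity $A^2=\int(pd+f\cdot u-\rho\dot u\cdot u)$ gives $B\le C(\Pi+\sqrt y)$.
Now test by $\dot u$, which is justified in the class \eqref{pos} by time
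regularization, and use $\|\dot u\|_2\le C(\sqrt y+z)$.
\end{proof}

\subsection{Uniform density bound}

\begin{lemma}[Flux cost]\label{cost}
For $2R^{-2}\le s<t\le S$,
\[
\int_s^t\|G\|_\infty\,\mathrm d\tau\le CN
+C\int_0^tR_\tau(\log R_\tau)A^2\,\mathrm d\tau+CRN\int_s^t(A^2+\Pi)\,\mathrm d\tau.
\]
\end{lemma}
\begin{proof}
Every interval of length $R^{-2}$ contains a time at which $B\le CR^2$. Integrating
$(\log B)'$ from such a time, we get for $R^{-2}\le t'\le S$
\begin{equation}\label{logB}
\log B(t')\le CN+C\int_0^{t'}R_\tau(\log R_\tau)A^2\,\mathrm d\tau\le CRN.
\end{equation}
By \eqref{diff}, $\log(1+y)\le CRN$ at some time in $[s-R^{-2},s]$. Hence
$\log(1+y(s))\le CR^{n_1}$, and \eqref{diff} gives
\begin{equation}\label{ints}
\int_s^t\frac yB\le\log B(s)+CRN\int_s^tB,\qquad
\int_s^t\frac{z^2}{1+y}\le CR^{n_1}\Big(1+\int_s^tB\Big).
\end{equation}

Let $\Delta_j$ be the Littlewood--Paley blocks. We have
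$\Delta G=\diver(\rho\dot u-f)$ and $\|f\|_2+\|f\|_\infty\le CR^2$. Bernstein's
inequality with exponent $j+2$, \eqref{GN}, and \eqref{poin} give
\[
\|\Delta_jG\|_\infty\le C2^{-j}\|\rho\dot u-f\|_{j+2}
\le CR^2\sqrt j\,2^{-j}(1+\sqrt y+z),\qquad j\ge1.
\]
Choose $2^{j_0}\asymp\max\{1,R^{-\ell}\sqrt B\}$ and $2^{j_1}\asymp R^{n_1+3}\sqrt B$.
Then $j_1-j_0\le CN$, and $j_1\le CR^2$ by \eqref{logB}. The blocks with $j\le j_0$
contribute at most $C2^{j_0}\|G\|_2\le C(B+\|G\|_2)$. Those with $j_0<j\le j_1$
contribute at most $C\sqrt N\|\nabla G\|_2$. Therefore
\[
\|G\|_\infty\le C\Big(B+\sqrt N\|G\|_{H^1}+\frac{1+\sqrt y+z}{R^{n_1}\sqrt B}\Big)
\le C\Big(RNB+\frac yB+R^{-n_1}\frac{z^2}{1+y}\Big).
\]
Integrate and apply \eqref{ints} and \eqref{logB}.
\end{proof}

\begin{proposition}[Uniform estimates]\label{apriori}
Put $t_\flat=\min\{1,t\}$. For $t\le S$ and every interval $\mathcal I\subset[0,S]$ of
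length at most one,
\begin{equation}\label{apr}
\|\rho(t)\|_\infty+\|u(t)\|_{H^1}+t_\flat y(t)+\int_{\mathcal I}(y+t_\flat z^2)\dt\le C.
\end{equation}
\end{proposition}
\begin{proof}
If $R$ is bounded by a fixed constant, then $\int_{\mathcal I}B\le C$, and
\eqref{apr} follows from \eqref{diff} and the uniform Gronwall lemma. It remains to
bound $R$.

Apply this observation up to the first time at which the density reaches
$M_0=2(\|\rho_0\|_\infty+b_+)$. Before that time, and for $t\le1$,
\[
\|G\|_\infty\le C\|G\|_2^{1/3}\|G\|_{W^{1,4}}^{2/3}\le C(1+\sqrt y+z)^{2/3},\qquad
\int_0^t\|G\|_\infty\le Ct^{1/3}.
\]
Along particle paths,
\begin{equation}\label{path}
D_t\theta(\rho)+\rho^\gamma=P_*-G.
\end{equation}
Hence $M_0$ is not reached before a fixed time $\tau_0>0$.

Let $r_k=\theta^{-1}(2^k)$. By \eqref{visc} and \eqref{coef}, $\log r_k\asymp k$ and
$r_k\le C2^k\log k$. Call $k$ \emph{good} if $r_{k-1}^\gamma\ge r_k^{(1+\gamma)/2}$. At
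every other index, $\log r_k$ grows by at least the factor $2\gamma/(1+\gamma)>1$. Each
interval $[K,2K]$ thus contains a bounded number of indices that are not good, so
\begin{equation}\label{div}
\sum_{k\text{ good}}\frac1{k\log k}=\infty.
\end{equation}

Fix $k_0$ large. For each attained level $r_k$ with $k\ge k_0$, let $t_k\ge\tau_0$ be
the first time at which $\|\rho\|_\infty=r_k$. Put $\mathcal D_{k_0}=\int_0^{t_{k_0}}A^2$
and $\mathcal D_k=\int_{t_{k-1}}^{t_k}A^2$ for $k>k_0$. The maximum at time $t_k$ is
attained at a point, since on $\R^2$ the function $\delta$ vanishes at infinity.
Follow this particle back to the last time $s\ge t_{k-1}$ at which its density is
$r_{k-1}$. Integrate \eqref{path} over $[s,t_k]$, and use Lemma~\ref{cost} with
$S=t_k$, $R=r_k$, and $\Pi\le CR^{(\gamma-1)/4}$. This gives
\[
2^{k-1}+r_{k-1}^\gamma(t_k-s)\le Ck+Ck\log k\sum_{j=k_0}^k2^j\mathcal D_j
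+Ck\,r_k^{(3+\gamma)/4}(t_k-s).
\]
If $k>k_0$ is good, the first and last terms on the right are absorbed. Thus
\[
\sum_{j=k_0}^k2^{j-k}\mathcal D_j\ge\frac c{k\log k}.
\]
The left-hand sides have sum at most $2\cH(0)$. By \eqref{div}, only a bounded number
of levels is attained.
\end{proof}

\section{Strong solutions}\label{S3}

Given Proposition~\ref{apriori}, the construction follows the standard route of
\cite[Sections~3 and~5]{HP}. We record the estimates with the background terms
included. Constants here may also depend on $T$, $q$, the norms in \eqref{data}, and
local $C^1$ bounds for $\lambda$.

\subsection{Strong estimates}

\begin{lemma}[Finite-time bounds]\label{strong}
For a solution in the class \eqref{pos} with $S\le T$, all norms in \eqref{class} are
bounded independently of $S$ and $\inf\rho$.
\end{lemma}
\begin{proof}
Let $g=1+\|\rho\dot u\|_q$. For $0<\eta<2/q$, interpolation and \eqref{poin} give
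$g\le1+Cy^{\eta/2}(\sqrt y+z)^{1-\eta}$. By \eqref{apr}, $\sqrt t\,g$ is bounded in
$L^2(0,S)$, and $g$ is bounded in $L^s(0,S)$ for $s<q/(q-1)$. By \eqref{rel},
$\|d\|_\infty+\|\omega\|_\infty\le Cg$. Differentiate $hd=G+p$ and the equation for
$\delta$, and note that $|\nabla p|\le C(|\nabla\delta|+|\delta|)$. For $r=2,q$ we get
\begin{align*}
\|u\|_{W^{2,r}}&\le C\big(1+\|\rho\dot u\|_r+\|(1+|d|)\nabla\delta\|_r\big),\\
\ddt\|\nabla\delta\|_r&\le C\big(\|\nabla u\|_\infty\|\nabla\delta\|_r+\|u\|_{W^{2,r}}\big).
\end{align*}
In particular $\|u\|_{W^{2,q}}\le Cg(1+\|\nabla\delta\|_q)$. The logarithmic div--curl
inequality \cite{HLX}, applied to $u/g$, gives
\[
\|\nabla u\|_\infty\le Cg\log(2+\|\nabla^2u\|_q/g)\le Cg\log(2+\|\nabla\delta\|_q).
\]
Gronwall's lemma bounds $\|\nabla\delta\|_q$, and then $\|u\|_{W^{2,q}}\le Cg$. Next,
\[
\|d\,\nabla\delta\|_2\le C\|d\|_{2q/(q-2)}\le C(1+\sqrt y).
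\]
The case $r=2$ therefore bounds $\|\nabla\delta\|_2$ and gives
$\|u\|_{H^2}\le C(1+\sqrt y)$. The other bounds follow from
$u_t=\dot u-u\cdot\nabla u$, \eqref{rel}, and elliptic regularity for $e$.
\end{proof}

\subsection{Existence and uniqueness}

\paragraph{Positive data.}
Let $\lambda$ be smooth, $\inf\rho_0>0$, and $\delta_0,u_0\in H^2$. The classical
transport--parabolic iteration gives a local solution in the class \eqref{pos}. It is
written out for $b\equiv1$ in \cite[Lemmas~3.3 and~5.2]{HP}. Given a velocity $v$, one solves
\[
\delta_t+\diver(\delta v)=-\diver(\rho_*v),\qquad e_t=-\Q(\rho v),
\]
and then the linear Lam\'e system with convection velocity $v$ and force
$-\nabla p+f$. The two terms created by the background are linear. By Lemma~\ref{steady},
\[
\|\diver(\rho_*v)\|_{H^j}\le C\|v\|_{H^{j+1}}\quad(j\le2),\qquad
\|\delta E_*\|_{H^j}\le C\|\delta\|_{H^j}\quad(j\le1).
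\]
Coefficients in $W^{2,\infty}+H^2$ obey the same product estimates as those in
$1+H^2$. Thus the iteration applies without further change.

Suppose that the maximal existence time is finite. Lemma~\ref{strong} with $q=4$
bounds $\nabla\delta$ in $L^\infty L^4$ and $\nabla u$ in $L^1L^\infty$, so $\rho$
stays bounded below. Since $y(0)<\infty$, \eqref{diff} gives $y\in L^\infty$ and
$z\in L^2$. Hence $u\in L^\infty H^2$ and $F\in L^2H^2$. One more differentiation gives
\begin{align*}
\|u\|_{H^3}&\le C\|F\|_{H^2}+C(1+\|d\|_\infty)(1+\|\nabla^2\delta\|_2),\\
\ddt\|\nabla^2\delta\|_2&\le C\|\nabla u\|_\infty\|\nabla^2\delta\|_2+C\|u\|_{H^3}.
\end{align*}
So $\delta$ stays bounded in $H^2$ and the solution can be continued. It is therefore global.

\paragraph{General data.}
Replace $\lambda$ by $\int\lambda(r+\eps\tau)\chi(\tau)\,\mathrm d\tau$, where $\chi$
is a mollifier supported in $(0,1)$. These coefficients satisfy \eqref{visc} with
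common constants and converge locally in $C^1$. With a spatial mollifier $j_\eps$, use the data
\[
\rho_*+(1-\sqrt\eps)\,j_\eps*\delta_0\ge\sqrt\eps\,b_--C\eps>0,\qquad j_\eps*u_0.
\]
Proposition~\ref{apriori} and Lemma~\ref{strong} hold uniformly in $\eps$. Along a
subsequence, $\rho$ and $e$ converge locally uniformly and $u$ converges in
$L^2_{\rm loc}H^1_{\rm loc}$. The limit solves \eqref{model}, satisfies \eqref{apr},
and has the integrability listed in \eqref{class}.

The transport equation gives $\delta\in C(H^1\cap W^{1,q})$, and \eqref{rel} then gives
the continuity of $e$. From $\rho u\in L^\infty H^1$ and
$(\rho u)_t\in L^\infty H^{-1}$ we get $\rho u\in CL^2$. The function $\sqrt\rho\,u$
is the limit in $L^\infty L^2$ of $\rho u/\sqrt{\rho+\eta}$ as $\eta\to0$, so it is
continuous too. This regularity justifies $\cH'+A^2=0$.

\paragraph{Uniqueness.}
For two solutions with the same data, put $\sigma=\rho_1-\rho_2$, $w=u_1-u_2$, and
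$Y=\int(\rho_1|w|^2+|e_1-e_2|^2)$. The continuity in \eqref{class} gives $Y(0+)=0$.
Since $\nabla\rho_1\in L^\infty(L^q+L^\infty)$, the density equations and \eqref{poin} give
\[
\|\sigma(t)\|_2^2\le Ct\int_0^t(Y+\|\nabla w\|_2^2).
\]
We have $(e_1-e_2)_t=-\Q(\rho_1w+\sigma u_2)$. The difference of the electric forces is
$\rho_1(e_1-e_2)+\sigma E_2$, and $E_2$ is bounded. Testing the momentum difference
by $w$ yields
\[
Y'+c\|\nabla w\|_2^2\le C(1+\|\nabla u_2\|_\infty)Y
+C\big(1+\|u_2\|_{W^{1,\infty}}^2+\|\dot u_2\|_q^2\big)\|\sigma\|_2^2.
\]
The last coefficient, multiplied by $t$, is integrable by \eqref{class}. Gronwall's
lemma gives $\sigma=0$ and $w=0$. This proves existence, uniqueness, and \eqref{unif}
in Theorems~\ref{T1} and~\ref{T2}.

\section{Large-time behavior}\label{S4}

On $\TT$, for $\zeta\in\mathcal V$,
\[
\ddt\int\rho u\cdot\zeta=\int b\,\zeta\cdot\nabla\Phi=0.
\]
A Galilean transformation along $\mathcal V$ leaves $b$ unchanged. We may therefore
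assume that $u_\infty=0$.

By \eqref{apr} and \eqref{Bcmp}, for $t\ge1$ the function $F$ is bounded in $H^1$, and
$u,e$ are bounded in $H^1\cap W^{1,4}$. By \eqref{rel} and \eqref{DF}, the time
derivatives of $u$, $e$, and $F$ are bounded in $L^2(t,t+1;L^2)$. Thus
\begin{equation}\label{holder}
\|(u,e,F)(t+\tau)-(u,e,F)(t)\|_2\le C\sqrt\tau,\qquad t\ge1,\quad0\le\tau\le1.
\end{equation}

\subsection{Density dissipation}

The next lemma extends \cite[Lemmas~4.5 and~4.6]{HP} to general backgrounds.

\begin{lemma}[Small dissipation]\label{small}
For each $\eps>0$ there is $\eta>0$ such that, for $t\ge1$,
\[
\int_t^{t+1}A^2\le\eta\quad\Longrightarrow\quad
\|u(t)\|_\infty+\|e(t)\|_\infty+\|G(t)\|_4\le\eps.
\]
\end{lemma}
\begin{proof}
Covering by unit discs gives
$\|G\|_4^4\le C\|G\|_{H^1}^2\sup_x\|G\|_{L^2(B_1(x))}^2$. Consider any sequence of
solutions with the above bounds, and unit intervals on which the dissipation tends to
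zero. Translate the intervals to $[0,1]$. On $\R^2$, also make arbitrary translations
in space. Along a subsequence, $u,e,\rho_*,E_*$ converge locally uniformly, and $G$
converges in $C([0,1];L^2_{\rm loc})$. It suffices to show that the limits of $u$,
$e$, and $G$ vanish. We denote all limits by the same letters.

The limit velocity depends only on time, and it is zero on $\R^2$. Since
$P=P_*+hd-G$, the densities converge strongly in $L^2_{\rm loc}$. For almost every
time the limit satisfies
\[
p=-G\in H^1,\qquad e\in L^2,\qquad\diver e=\delta,\qquad\nabla P=\rho(E_*+e-u').
\]
The function $w=(H'(\rho)-H'(\rho_*))_+$ is a Lipschitz function of $(P,P_*)$. It lies
in $H^1$, and $\nabla w=\mathbf 1_{\{\rho>\rho_*\}}(e-u')$. Hence
\[
0\le\int\delta w=-\int(e-u')\cdot\nabla w=-\int|\nabla w|^2,
\]
so $\delta\le0$. On $\TT$ we know that $\int\delta=0$. On $\R^2$ the same follows by
testing $\diver e=\delta$ with cutoffs increasing to one whose gradients tend to zero
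in $L^2$. Thus $\delta$, $e$, and $G$ vanish. On $\TT$ the continuity equation now
gives $u\cdot\nabla\rho_*=0$, that is, $u\in\mathcal V$. The momentum is orthogonal to
$\mathcal V$, so $u=0$.
\end{proof}

\begin{proposition}[Dissipation of $\delta$ and $\delta_t$]\label{budget}
Let $D=A^2+\|\delta\|_2^2+\|\delta_t\|_{H^{-1}}^2$. Then
\[
\int_s^\infty D\dt\le C\cH(s),\qquad s\ge0.
\]
\end{proposition}
\begin{proof}
We always have $D\le A^2+C\cH$, so we may assume that $s\ge1$. Put
$v=\rho u/\rho_*=u+\delta u/\rho_*$ and $\pi=p/\rho_*$. Since
$E_*=P'(\rho_*)\nabla\log\rho_*$, \eqref{rel} gives
\begin{equation}\label{veq}
v_t=e-\nabla\pi+g,\qquad e_t=-\Q(\rho_*v),
\end{equation}
where
\[
\rho_*g=\nabla(hd)+\mu\nabla^\perp\omega-\diver(\rho u\otimes u)+\delta e
+(P'(\rho_*)\delta-p)\nabla\log\rho_*.
\]

\emph{Errors.} Let
$\mathcal E=\|g\|_{H^{-1}}+\|\diver v\|_{H^{-1}}+\|v-\cB v\|_2$. On $\R^2$,
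$\|\rho u\otimes u\|_2\le CA$. On $\TT$, subtracting the mean from one factor gives
\[
\|\diver(\rho u\otimes u)\|_{H^{-1}}\le CA+C\|u\|_\infty\|\delta_t\|_{H^{-1}}.
\]
The last term of $\rho_*g$ is $O(\delta^2)$. Since $|\delta|\le C(|G|+|d|^{1/2})$, its
$L^{4/3}$ norm is at most $C\|\delta\|_2(\|G\|_4+A^{1/2})$. For each $\eps>0$ we obtain
\[
\mathcal E\le C_\eps A+C(\eps+\|u\|_\infty+\|e\|_\infty+\|G\|_4)\sqrt D.
\]
In particular $\mathcal E\le C\sqrt D$. The times at which the hypothesis of
Lemma~\ref{small} fails form a set of measure at most $\cH(0)/\eta$. On this set we use
$D\le A^2+C\cH$. Thus, for $s<t$ and every $\eps\in(0,1)$,
\begin{equation}\label{err}
\int_s^t\mathcal E^2\le C_\eps\cH(s)+\eps^2\int_s^tD.
\end{equation}

\emph{The density.} Let $\mathcal R=(a-\Delta)^{-1}$ with $a>0$. As in \cite{HP} we use
a screened test field, and put $\mathcal J=-\int v\cdot\nabla\mathcal R\delta$. By \eqref{veq},
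\[
\mathcal J'=\int\delta\mathcal R\delta+\int\pi(\delta-a\mathcal R\delta)
-\langle g,\nabla\mathcal R\delta\rangle+\langle\diver v,\mathcal R\delta_t\rangle.
\]
We have $\pi\delta\ge c\delta^2$, $|\pi|\le C|\delta|$, and
$\|a\mathcal R\delta\|_2^2\le a\int\delta\mathcal R\delta$. For a small fixed $a$, the
first two terms are together at least $c\|\delta\|_2^2/2$. The last two are
$O(\mathcal E\sqrt D)$, and $|\mathcal J|\le C\cH$. By \eqref{err},
\begin{equation}\label{del}
\int_s^t\|\delta\|_2^2\le C_\eps\cH(s)+C\eps\int_s^tD.
\end{equation}

\emph{The time derivative.} The pair $W=(\cB v,e)$ solves $W_t=\Lambda W+g_1$, where
\[
\Lambda(v,e)=(\cB e,-\Q(\rho_*v)),\qquad\|g_1\|_2\le C(\|\delta\|_2+\mathcal E).
\]
The operator $\Lambda$ is bounded on $L^2$. Let $\mathcal F$ denote the time Fourier
transform of the restriction to $[s,t]$, with dual variable $\nu$. Integration by parts gives
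\[
\mathcal F(W_t)=i\nu\mathcal FW+O(\cH(s)^{1/2})\quad\text{in }L^2.
\]
For $|\nu|\ge\nu_0:=2\|\Lambda\|+1$, we eliminate $\mathcal FW$ from the equation and find
\[
\|\mathcal F(\delta_t)\|_{H^{-1}}\le\|\mathcal F(W_t)\|_2
\le2\|\mathcal Fg_1\|_2+C|\nu|^{-1}\cH(s)^{1/2}.
\]
For $|\nu|\le\nu_0$ we use
$\|\mathcal F(\delta_t)\|_{H^{-1}}\le\nu_0\|\mathcal F\delta\|_2+C\cH(s)^{1/2}$.
Plancherel's theorem gives
\[
\int_s^t\|\delta_t\|_{H^{-1}}^2\le C\cH(s)+C\int_s^t(\|\delta\|_2^2+\mathcal E^2).
\]
Combine this with \eqref{err} and \eqref{del}, fix $\eps$ small, and let $t\to\infty$.
\end{proof}

\subsection{Convergence and exponential relaxation}

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(i)}]
By Proposition~\ref{budget}, $\|F\|_2^2$ and $\|\delta\|_2^2$ are integrable in time.
The first is uniformly continuous by \eqref{holder}. The second has the bounded
derivative $-\int\delta^2d-2\int\delta\diver(\rho_*u)$. So both tend to zero.
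Interpolating with the bounds for $\|F\|_{H^1}$ and $\|\delta\|_\infty$, and using the
div--curl estimate, we obtain the first group of limits. The second group follows from
Lemma~\ref{small} and the $L^2$ bounds.
\end{proof}

\begin{proof}[Proof of \eqref{expo} and Theorem~\ref{T2}\textup{(iii)}]
By \eqref{rel}, $\|\diver(\rho_*u)\|_{H^{-1}}^2\le CD$ for $t\ge1$. Let $K$ be an open
period square and $u_K$ the mean of $u$ over $K$. The seminorm
$\zeta\mapsto\|\zeta\cdot\nabla\rho_*\|_{H^{-1}(K)}$ on $\R^2$ vanishes exactly on
$\mathcal V$. By Poincar\'e's inequality,
\[
\dist(u_K,\mathcal V)\le C\|\diver(\rho_*u)\|_{H^{-1}(K)}+C\|\nabla u\|_{L^2(K)}.
\]
On $\TT$ the component of $u_K$ in $\mathcal V$ is $O(A)$, because
$\int\rho u\perp\mathcal V$. On $\R^2$ we have $\mathcal V=\{0\}$, and we sum the
squares over $K$. In both cases $\|u\|_2^2\le CD$. By \eqref{veq},
\[
\ddt\int v\cdot e=\|e\|_2^2+\int\pi\delta+\langle g,e\rangle-\int v\cdot\Q(\rho u)
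\ge\tfrac12\|e\|_2^2-CD.
\]
Proposition~\ref{budget} now gives $\int_s^\infty\cH\le C\cH(s)$ for $s\ge1$. Since
$\cH$ is nonincreasing, it decays exponentially. So does $\int_t^{t+1}\|F\|_2^2$, and
by \eqref{holder} so does $\|F(t)\|_2$. Interpolation as above proves \eqref{expo}.
\end{proof}

\subsection{Relaxation of the energy}

From now on $\Omega=\R^2$. Writing $\delta e$ as the divergence of the Maxwell stress, we have
\begin{equation}\label{cons}
(\rho u)_t=\rho_*e+\delta E_*+\diver\mathsf T,\qquad
\mathsf T=GI+\mu\omega J-\rho u\otimes u+e\otimes e-\tfrac12|e|^2I.
\end{equation}
By \eqref{GN} and \eqref{unif},
\begin{equation}\label{Tb}
\|u\|_4^4+\|e\|_4^4+\|\mathsf T\|_2^2\le C(A^2+\|\delta\|_2^2)\le C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(ii)}]
Let $b_\infty$ be the limit of $b$. By \eqref{local}, $\rho_*\to b_\infty$ at infinity.
Put $U=(u,e)$ and
\[
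\langle U_1,U_2\rangle_*=\int(\rho_*u_1\cdot u_2+e_1\cdot e_2).
\]
A tilde denotes a fixed smooth time average over $[t,t+\eps]$. By \eqref{holder},
$\|U-\tilde U\|_2\le C\sqrt\eps$. It suffices to show that $\tilde U(t)\to0$ in $L^2$
for each fixed $\eps\in(0,1)$.

\emph{Space-time bounds.} On $(1,\infty)\times\R^2$, Proposition~\ref{budget} and
\eqref{Tb} give
\[
\delta,\ \nabla u,\ \mathsf T\in L^2,\qquad u,\ e\in L^4,\qquad\delta u\in L^{4/3}\cap L^2.
\]
The averages and their time derivatives lie in the same spaces. By \eqref{rel},
\[
\zeta:=\tilde u\cdot\nabla\rho_*
=-\tilde\delta_t-\rho_*\diver\tilde u-\diver\widetilde{\delta u}.
\]
Multiplying by $\zeta$ and integrating by parts gives
\[
\|\zeta\|_2^2\le C\big(\|\tilde\delta_t\|_2^2+\|\nabla\tilde u\|_2^2\big)
+C\int|\widetilde{\delta u}|\,(|\nabla\tilde u|+|\tilde u|).
\]
Thus $E_*\cdot\tilde u=H''(\rho_*)\zeta$ is also in space-time $L^2$.

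\emph{Correlations are almost conserved.} For $\tau\ge0$ let
$\Gamma(t,\tau)=\langle\tilde U(t),\tilde U(t+\tau)\rangle_*$. A superscript $\tau$
denotes evaluation at time $t+\tau$. By \eqref{cons} and \eqref{rel},
\begin{align*}
\langle\tilde U_t,\tilde U^\tau\rangle_*
={}&\int\rho_*(\tilde e\cdot\tilde u^\tau-\tilde u\cdot\tilde e^\tau)\\
&+\int\big(\tilde\delta\,E_*\cdot\tilde u^\tau-\tilde{\mathsf T}:\nabla\tilde u^\tau
-(\widetilde{\delta u})_t\cdot\tilde u^\tau-\widetilde{\delta u}\cdot\tilde e^\tau\big).
\end{align*}
The derivative $\partial_t\Gamma$ is the sum of this expression and the one with the
two times exchanged. The first integral cancels in that sum. Every other term pairs
$L^2$ with $L^2$, or $L^{4/3}$ with $L^4$, in space-time. Hence there is a function
$\eta(s)\to0$, independent of $\tau$, such that
\begin{equation}\label{corr}
|\Gamma(t,\tau)-\Gamma(s,\tau)|\le\eta(s),\qquad t\ge s\ge1.
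\end{equation}

\emph{Asymptotic periodicity.} By part (i), $\|\delta\|_2+\|\mathsf T\|_2\to0$. Also
$\|(\rho_*-b_\infty)u\|_2\to0$, because $u$ is bounded in $L^2$ and tends to zero
uniformly. Therefore
\[
\tilde u_t=\tilde e+o(1),\qquad\tilde e_t=-b_\infty\Q\tilde u+o(1)\qquad\text{in }H^{-1}.
\]
On pairs whose second component is a gradient, this linear system generates a bounded
group of period $\tau_1=2\pi/\sqrt{b_\infty}$. For each fixed integer $k\ge1$ it follows
that $\tilde U(t+k\tau_1)-\tilde U(t)\to0$ in $H^{-1}$. The $H^1$ bound upgrades this
to convergence in $L^2$. By \eqref{corr},
\[
\limsup_{t\to\infty}\langle\tilde U(t),\tilde U(t)\rangle_*
=\limsup_{t\to\infty}\Gamma(t,k\tau_1)\le\Gamma(s,k\tau_1)+\eta(s).
\]
By part (i), $\tilde U(t)\rightharpoonup0$ in $L^2$. Let $k\to\infty$ and then $s\to\infty$.
\end{proof}

\subsection{Decay rates}

We prove Theorem~\ref{T3} by Fourier splitting \cite{Sch,Wie}. Constants may now
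depend on the solution. We may take $\sigma\le1$. By \eqref{local},
$|\rho_*-1|+|E_*|\le C(1+|x|)^{-2-\sigma}$. Put $m=\rho u$ and $U=(m,e)$. The momentum
equation reads
\[
m_t=\mathcal Lm-\gamma\nabla\delta+e+g_0+\diver\mathsf N-\mathcal L((\rho-1)u),
\]
where $\mathcal L=\mu\Delta+(\mu+\lambda(1))\nabla\diver$, $g_0=(\rho_*-1)e+\delta E_*$, and
\[
\mathsf N=e\otimes e-\rho u\otimes u
+\big((\lambda(\rho)-\lambda(1))d-p+\gamma\delta-\tfrac12|e|^2\big)I.
\]
Fix $r>4/\sigma$ and put $L=\sqrt D+\|u\|_r+\|e\|_r$. H\"older's inequality gives
\[
\|\mathsf N\|_1+\|(\rho-1)u\|_1\le C(\cH+D+L),\qquad\int|x|^{\sigma/2}|g_0|\le CL.
\]
For $|\xi|\le1$, the spatial Fourier transform
$\widehat U(t,\xi)\in\mathbb C^2\times\mathbb C\xi$ therefore satisfies
\begin{equation}\label{four}
\widehat U_t=\Lambda_\xi\widehat U+(\widehat{g_0}(t,0),0)+\mathcal S,\qquad
|\mathcal S|\le C|\xi|(\cH+D)+C|\xi|^{\sigma/2}L.
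\end{equation}
Here
\[
\Lambda_\xi(m,e)=\Big(-\mu|\xi|^2m-(\mu+\lambda(1))(\xi\cdot m)\xi+(1+\gamma|\xi|^2)e,\
-\frac{(\xi\cdot m)\xi}{|\xi|^2}\Big).
\]
If $b\equiv1$, the terms $g_0$ and $L$ are absent. Differentiating the modal energy
$|m|^2+(1+\gamma|\xi|^2)|e|^2$ shows that
\begin{equation}\label{modal}
c\exp(-C|\xi|^2t)|V|\le|\exp(t\Lambda_\xi)V|\le C|V|,\qquad|\xi|\le1.
\end{equation}
Write $[\,\cdot\,]_\varrho$ for the norm of $L^2(|\xi|\le\varrho)$. We have
$|\widehat m-\widehat u|\le C\|u\|_2$. For small $\varrho$ it follows that
\begin{equation}\label{split}
\cH\le C[\widehat U]_\varrho^2+C\varrho^{-2}D,\qquad
\big[\,|\xi|\widehat U\big]_\varrho^2\le CD+C\varrho^4\cH.
\end{equation}
Take $\varrho=Kt^{-1/2}$ with $K\ge1$, and average the first bound over $[t/2,t]$.
Proposition~\ref{budget} gives, for large $t$,
\begin{equation}\label{rec}
\cH(t)\le C\sup_{t/2\le\tau\le t}[\widehat U(\tau)]_{K/\sqrt t}^2+CK^{-2}\cH(t/2).
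\end{equation}

\begin{lemma}[Low-frequency comparison]\label{low}
Let $0<\alpha<1$ and $\Theta(t)=1+\sup_{\tau\le t}(1+\tau)^{\alpha/2}\cH(\tau)^{1/2}$.
Fix $K\ge1$ and an integer $n\ge1$. As $t\to\infty$, uniformly for $\varrho\le Kt^{-1/2}$,
\[
\big[\widehat U(t)-\exp(t\Lambda_\xi)\widehat U(0)\big]_\varrho
\le\frac Cn\sum_{i=1}^n2^{-i}I_0(2^i\varrho)
+\Big(\frac{CK}{\sqrt n}+o(1)\Big)\Theta(t)\,t^{-\alpha/2},
\]
where $C$ does not depend on $K$ or $n$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{budget} and Cauchy--Schwarz on dyadic time intervals. Together
with \eqref{GN} and $\cH\to0$, this gives
\begin{equation}\label{tint}
\int_0^t\sqrt D\le C\Theta t^{\frac{1-\alpha}2},\qquad
\int_0^tL\le C\Theta t^{\frac{1-\alpha}2+\frac1r},\qquad
\int_0^t(\cH+D)=o(1)\,\Theta t^{1-\frac\alpha2}.
\end{equation}
The net force $\widehat{g_0}(t,0)$ does not depend on $\xi$. It therefore drops out of
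the equation for
\[
W(t,\xi)=\widehat U(t,\xi)-\frac1n\sum_{i=1}^n\widehat U(t,2^i\xi).
\]
Since $|\Lambda_{2^i\xi}-\Lambda_\xi|\le C4^i|\xi|^2$,
\[
|W_t-\Lambda_\xi W|\le\frac Cn\sum_{i=1}^n4^i|\xi|^2|\widehat U(2^i\xi)|
+\sum_{i=0}^n|\mathcal S(2^i\xi)|.
\]
We take the norm $[\,\cdot\,]_\varrho$ and integrate in time. By \eqref{four},
\eqref{tint}, and $1/r<\sigma/4$, the second sum contributes
$o(1)\Theta t^{-\alpha/2}$. The $i$th term of the first sum has norm
$a_i=2^{-i}[\,|\xi|^2\widehat U]_{2^i\varrho}$. Summing a geometric series gives
\[
\sum_{i=1}^na_i^2\le C\varrho^2\big[\,|\xi|\widehat U\big]_{2^n\varrho}^2.
\]
By Cauchy--Schwarz and \eqref{split}, the first sum contributes at most
\[
\frac{C\varrho}{\sqrt n}\int_0^t\big(\sqrt D+4^n\varrho^2\sqrt{\cH}\big)
\le\Big(\frac{CK}{\sqrt n}+o(1)\Big)\Theta t^{-\alpha/2}.
\]
Apply Duhamel's formula to $W$ and use \eqref{modal}. To return from $W$ to
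$\widehat U$ at times $0$ and $t$, note that
$[\widehat U(2^i\cdot)]_\varrho=2^{-i}[\widehat U]_{2^i\varrho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
First let $0<\alpha<1$. If $I_0(\varrho)=O(\varrho^\alpha)$, then \eqref{rec} and
Lemma~\ref{low} give
\[
t^\alpha\cH(t)\le C_K+\big(CK^2/n+CK^{-2}+o(1)\big)\Theta(t)^2.
\]
Choosing first $K$ and then $n$ large shows that $\Theta$ is bounded.

Conversely, suppose that $\Theta$ is bounded. Take $K=1$ and $t=\varrho^{-2}$ in
Lemma~\ref{low}. By the lower bound in \eqref{modal},
\begin{equation}\label{conv}
I_0(\varrho)\le C\cH(\varrho^{-2})^{1/2}+\frac Cn\sum_{i=1}^n2^{-i}I_0(2^i\varrho)
+\big(Cn^{-1/2}+o(1)\big)\varrho^\alpha.
\end{equation}
For large fixed $n$ and small $\varrho$, this implies
\[
\varrho^{-\alpha}I_0(\varrho)\le C+\tfrac12\sup_{\varrho'\ge2\varrho}(\varrho')^{-\alpha}I_0(\varrho').
\]
Hence $I_0(\varrho)=O(\varrho^\alpha)$. If $I_0(\varrho)\asymp\varrho^\alpha$, the last
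two terms of \eqref{conv} are absorbed for large $n$, and $\cH(t)\ge ct^{-\alpha}$.

Now let $b\equiv1$ and $1\le\alpha\le2$. By \eqref{four},
\begin{equation}\label{flat}
\big[\widehat U(t)-\exp(t\Lambda_\xi)\widehat U(0)\big]_\varrho
\le C\varrho^2\Big(1+\int_0^t\cH\Big).
\end{equation}
If $I_0(\varrho)=O(\varrho^\alpha)$, then \eqref{rec} with a large fixed $K$ gives
\[
\cH(t)\le Ct^{-\alpha}+Ct^{-2}\Big(1+\int_0^t\cH\Big)^2+\tfrac18\cH(t/2).
\]
We already know that $\cH=O(t^{-3/4})$. Inserting this gives
$\cH=O(t^{-\min\{\alpha,3/2\}})$, and a second insertion gives $\cH=O(t^{-\alpha})$.

Conversely, if $\cH=O(t^{-\alpha})$, the right-hand side of \eqref{flat} at
$t=\varrho^{-2}$ is $O(\varrho^\alpha)$. It is $o(\varrho^\alpha)$ when $\alpha<2$. With
\eqref{modal}, this gives both the reverse implication and the lower bound.
\end{proof}

\appendix
\section{A background without energy relaxation}

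We prove Theorem~\ref{T4}. The test field is a packet of the electrostatic modes of a
wedge, which are known in plasmonics \cite{DM,BCC}. The packet travels at constant
speed in $\log|x|$. Its length scale grows so fast that viscosity removes only part of
its energy.

\subsection{The wave packet}

In polar coordinates $(r,\vartheta)$ with $|\vartheta|\le\pi$, let
$\Sigma=\{|\vartheta|<\pi/4\}$ and $b^0=1+\mathbf 1_\Sigma$. Put $b=j*b^0$, where
$j\ge0$ is a mollifier supported in the unit disc. By \eqref{local},
\begin{equation}\label{layer}
|\rho_*-b^0|+|E_*|\le C\exp(-c\dist(x,\partial\Sigma)).
\end{equation}
For $\kappa>0$ define
\[
f_\kappa(\vartheta)=
\begin{cases}
\dfrac{\cosh(\kappa\vartheta)}{\cosh(\kappa\pi/4)},&|\vartheta|\le\pi/4,\\[3mm]
\dfrac{\cosh(\kappa(\pi-|\vartheta|))}{\cosh(3\kappa\pi/4)},&|\vartheta|\ge\pi/4,
\end{cases}
\qquad
\nu(\kappa)^2=1+\frac{\tanh\frac{\kappa\pi}4}{\tanh\frac{\kappa\pi}4+\tanh\frac{3\kappa\pi}4}.
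\]
The function $\phi_\kappa=r^{i\kappa}f_\kappa$ is continuous away from the origin and
harmonic off $\partial\Sigma$. The choice of $\nu$ makes $(b^0-\nu^2)f_\kappa'$
continuous. Thus $\diver((b^0-\nu^2)\nabla\phi_\kappa)=0$ in $\R^2\setminus\{0\}$.

The limits of $\nu^2$ at zero and at infinity are $5/4$ and $3/2$. So there is an
interval on which $\nu'\ge3c_0>0$. Choose a nonzero smooth function $a$ with compact
support in this interval, and put
\[
\varphi(t,x)=\int a(\kappa)\exp\big(i\kappa\log r-i\nu(\kappa)t\big)
f_\kappa(\vartheta)\,\mathrm d\kappa.
\]
By Plancherel's theorem in $\log r$, each norm $\|\nabla\partial_t^l\varphi\|_2$ is a
positive constant. The $L^2$ field $\nabla\varphi_{tt}+b^0\nabla\varphi$ is
divergence free away from the origin. A point has zero capacity, so it is divergence
free on $\R^2$. That is,
\begin{equation}\label{cold}
\nabla\varphi_{tt}+\Q(b^0\nabla\varphi)=0.
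\end{equation}

Let $t$ be large and $l\le2$. Where $\log r\le2c_0t$, the derivative of the phase in
$\kappa$ has modulus at least $c(t+|\log r|)$. Integration by parts gives there
\[
|\partial_t^l\varphi|+r|\nabla\partial_t^l\varphi|\le C(t+|\log r|)^{-3}.
\]
Let $\chi$ be smooth, equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$. Define
\[
\varphi^1=\chi(\log r-c_0t)\varphi,\qquad v=j*\nabla\varphi^1.
\]
Then $\|\nabla\partial_t^l(\varphi-\varphi^1)\|_2\le Ct^{-2}$. Off $\partial\Sigma$ we have
$r|\nabla\partial_t^l\varphi^1|+r^2|\nabla^2\partial_t^l\varphi^1|\le C$. Hence
\[
|v|\le\frac Cr,\qquad|\nabla v|+|\partial_t^l(v-\nabla\varphi^1)|
\le\frac C{r^2}+\frac Cr\,\mathbf 1_{\{\dist(x,\partial\Sigma)\le1\}}.
\]
All three functions vanish for $r\le\exp(c_0t)-1$. With \eqref{layer} and \eqref{cold},
we conclude that
\begin{equation}\label{test}
\|v_{tt}+\Q(\rho_*v)\|_2+\|\nabla v\|_2+\|E_*\cdot v\|_2\le Ct^{-2}.
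\end{equation}
Moreover, $\|v\|_2\ge c$ and $\|v\|_{H^k}+\|v_t\|_2\le C_k$.

\subsection{Proof of Theorem~\ref{T4}}

We may assume that $\eps\le1$. Let $t_0$ be large. Replacing $v$ by its real or
imaginary part, we may assume that it is real and that $\|v(t_0)\|_2\ge c$. Approximate
a small multiple of $v(t_0)$ in $H^k$ by a field $u_0\in C_c^\infty$, so that
\[
\|u_0\|_{H^k}\le\eps,\qquad\int\rho_*u_0\cdot v(t_0)\ge c_k\eps,
\]
with $c_k$ independent of $t_0$. For the solution with data $(\rho_*,u_0)$, put
\[
\Gamma(t)=\int\big(\rho u(t)\cdot v(t+t_0)+e(t)\cdot v_t(t+t_0)\big).
\]
The fields $e$ and $v_t$ are gradients. By \eqref{cons} and $e_t=-\Q(\rho u)$,
\[
\Gamma'=\int\big(e\cdot(v_{tt}+\Q(\rho_*v))+\delta\,E_*\cdot v-\mathsf T:\nabla v\big).
\]
By \eqref{unif} and \eqref{Tb}, the $L^2$ norms of $e$, $\delta$, and $\mathsf T$ are
bounded independently of $t$ and $t_0$. Thus \eqref{test} gives
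$\int_0^\infty|\Gamma'|\dt\le C/t_0$. For large $t_0$ we obtain
$\Gamma(t)\ge c_k\eps/2$ at all times. Since $|\Gamma|\le C\cH^{1/2}$, the
nonincreasing function $\cH$ has a positive limit. \qed

\end{document}
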